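\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{The second obstructions which occur in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19J10, 57N37, 57K30}

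\begin{document}

\begin{abstract}
For every closed orientable 3-manifold $M$ we determine which elements of $Wh_1^+(\pi_1M;\pi_2M)$ are second obstructions of pseudoisotopies of $M$. The answer is the same in the smooth and topological categories. It is a subgroup with explicit generators, and it has infinite corank whenever $\pi_2M\neq0$. We deduce that $M$ has a pseudoisotopy of stably infinite order if and only if it is neither irreducible nor $\RR P^3\#\RR P^3$. When $\pi_1M$ is torsion-free we also find the entire image of the stabilization map on components of the topological pseudoisotopy space.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $M$ is a closed connected oriented 3-manifold and $\pi=\pi_1M$. Let $\cC(M)$ and $\cC^{Top}(M)$ be the groups of smooth and topological pseudoisotopies, that is, automorphisms of $M\times I$ fixing $M\times0$ pointwise. After stabilization both have the same group of components, $P(M)=\pi_0\cP(M)$. We write $[g]\in P(M)$ for the stable class of $g$. Hatcher and Wagoner \cite{HW} and Igusa \cite{I1} describe $P(M)$ by a first obstruction in $Wh_2(\pi)$ and a second obstruction in
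\[
Wh_1^+(\pi;\ZZ_2)\oplus Wh_1^+(\pi;\pi_2M).
\]

For a 4-manifold every element of the second summand occurs, by Singh \cite{S} and unpublished work of Jahren. For $M=(S^1\times S^2)\#M'$, Igusa \cite{I2} realized the elements $\alpha[\sigma]$, where $\alpha$ is the sphere in $S^1\times S^2$ and $1\neq\sigma\in\pi_1M'$. He showed that they have infinite order in $P(M)$ and obtained diffeomorphisms of $M\times S^1$ of infinite order. There are related examples in \cite{S,FGHK,GN}. Lin, Xie and Zhang \cite{LXZ} have since found abelian subgroups of infinite rank in $\pi_0\cC(M)$ and $\pi_0\Diff(M\times S^1)$ whenever $\pi$ is infinite, and Ohta and Watanabe \cite{OW} have examples with $\pi$ finite. These last two results concern the unstable groups. They leave open the question of which second obstructions occur in dimension 3. That is the question we study.

Choose disjoint cooriented spheres $S_e$ which cut $M$ into punctured irreducible manifolds. Let $T$ be the tree dual to their lifts to the universal cover $\widetilde M$. An edge $a$ of $T$ is directed by the coorientation. Being a sphere, it is also an element of $H_2(\widetilde M)=\pi_2M$. For edges $a,b,c$, let $n_{ab}(c)\in\{0,\pm1\}$ be the signed number of times that the path in $T$ from the tail of $a$ to the head of $b$ runs over $c$. Put
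\[
\beta(a,b)=\sum_{\sigma\in\pi}\bigl(n_{ab}(\sigma a)\,b+n_{ab}(\sigma b)\,a\bigr)[\sigma]\ \in\ Wh_1^+(\pi;\pi_2M).
\]
The sum is finite because $\pi$ acts freely on edges. Let $B(M)$ be the subgroup generated by all $\beta(a,b)$. Igusa's $\alpha[\sigma]$ is $\beta(a,\sigma a)$ for a lift $a$ of his sphere.

\begin{customthm}{A}\label{thm A}
For any $M$ and any $x\in Wh_1^+(\pi;\pi_2M)$ the following are equivalent.
\begin{enumerate}
\item $x\in B(M)$.
\item $x$ represents the stable class of a smooth pseudoisotopy of $M$.
\item For some $y\in Wh_1^+(\pi;\ZZ_2)$, the element $y+x$ represents the stable class of a topological pseudoisotopy of $M$.
\end{enumerate}
Moreover the projection $Wh_1^+(\pi;\ZZ_2\oplus\pi_2M)\to Wh_1^+(\pi;\pi_2M)/B(M)$ factors through a homomorphism $\rho$ on $P(M)$ which vanishes on the image of $\pi_0\cC^{Top}(M)$.
\end{customthm}

This identifies the 3-manifolds for which Igusa's stable conclusion holds. It also shows that Singh's realization theorem fails in dimension 3 whenever $\pi_2M\neq0$.

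\begin{customthm}{B}\label{thm B}
\begin{enumerate}
\item If $\pi_2M\ne0$, the cokernel of $\pi_0\cC^{Top}(M)\to P(M)$ maps onto a free abelian group of infinite rank.
\item $M$ has a smooth, or equivalently a topological, pseudoisotopy whose stable class has infinite order if and only if $M$ is neither irreducible nor $\RR P^3\#\RR P^3$.
\item For $M$ as in (2), $\pi_0\Diff(M\times S^1)$ has a free abelian subgroup of infinite rank whose elements are pseudoisotopic to the identity, and which injects into $\pi_0\Homeo(M\times S^1\times Q)$ for every closed connected smooth manifold $Q$ of nonzero Euler characteristic.
\end{enumerate}
\end{customthm}

The method also applies to the $\ZZ_2$ summand. Let $N(\pi)\subset Wh_1^+(\pi;\ZZ_2)$ be generated by the elements $[\sigma]+[\sigma^{-1}]$.

\begin{customthm}{C}\label{thm C}
If $\pi$ is torsion-free, the image of
\[
\pi_0\cC^{Top}(M)\to P(M)=Wh_1^+(\pi;\ZZ_2)\oplus Wh_1^+(\pi;\pi_2M)
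\]
is exactly $N(\pi)\oplus B(M)$.
\end{customthm}

By Theorems \ref{thm B} and \ref{thm C}, stabilization is never onto when $\pi$ is infinite. For torsion-free $\pi$ the smooth image is $N'\oplus B(M)$ for some $N'\subset N(\pi)$. We have not been able to determine the elementary abelian 2-group $N'$. Our realization of $N(\pi)$ depends, through \cite{GN}, on the disc embedding theorem.

To realize $\beta(a,b)$ we use Igusa's lens-shaped models. His construction wraps a finger around a sphere, and this requires the finger to miss the sphere. We use one lens for each $S_e$ and move two strands at once, which removes that restriction. The local move is a 3-dimensional form of the barbell of Budney and Gabai \cite{BG}.

To show that nothing else occurs, we view $M\times I$ as the complement of some arcs in a 4-manifold $W$ with $\pi_2W=0$. Surgery theory reduces an arbitrary pseudoisotopy to a loop of such arcs, up to terms which $\rho$ does not see. The loops are generated by the classes of Dax \cite{D}, and these give exactly the $\beta(a,b)$. For diffeomorphisms obtained from loops of arcs and circles see \cite{BG,Ko}. Surgery was applied to pseudoisotopies of 3-manifolds by Kwasik and Schultz \cite{KwS}.

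Section 1 contains the algebra of $B(M)$, and Section 2 realizes its elements. Section 3 deals with the Postnikov invariant and defines $\rho$. Section 4 computes $\rho$ on the pseudoisotopies which come from higher dimensions. Section 5 proves Theorems \ref{thm A} and \ref{thm C}, and Section 6 proves Theorem \ref{thm B}.

\section{The second obstruction group}

For a $G$-module $A$, the group $Wh_1^+(G;A)$ is generated by symbols $\alpha[\sigma]$, with $\alpha\in A$ and $\sigma\in G$. They are additive in $\alpha$ and satisfy
\[
\alpha[1]=0,\qquad(\tau\alpha)[\tau\sigma\tau^{-1}]=\alpha[\sigma].
\]
We put $\overline{\alpha[\sigma]}=\alpha[\sigma^{-1}]$ and call the elements $x+\overline x$ \emph{norms}.

Fix disjoint collars $S_e\times[-3,3]$ compatible with the coorientations. Let $M_v^\circ$ be the components of the complement of their interiors. Capping off $M_v^\circ$ gives an irreducible manifold $M_v$, possibly $S^3$, with fundamental group $G_v$. Either $G_v$ is finite, or $M_v$ is aspherical and $G_v$ is torsion-free. The group $\pi$ is the free product of the $G_v$ and a free group, and the vertex stabilizers of $T$ are the conjugates of the $G_v$. The module $\pi_2M_v^\circ$ is generated by the boundary spheres, and $\pi_2M$ is generated by the edges of $T$.

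\begin{lem}\label{lem: B contains}
$B(M)$ contains all norms of $Wh_1^+(\pi;\pi_2M)$ and the image of each $Wh_1^+(G_v;\pi_2M_v^\circ)$. In particular $\overline{B(M)}=B(M)$.
\end{lem}

\begin{proof}
As 1-chains in $T$ we have $n_{ab}+n_{ba}=a+b$, since the two sides have the same boundary. Therefore
\[
\beta(a,\sigma a)+\beta(\sigma a,a)=(\sigma a)[\sigma]+a[\sigma^{-1}]=a[\sigma]+a[\sigma^{-1}].
\]
If $\sigma$ fixes the tail of $a$, then $n_{a,\sigma a}=\sigma a$ and $\beta(a,\sigma a)=a[\sigma]$. If $\sigma$ fixes the head of $a$, then $n_{a,\sigma^{-1}a}=a$ and $\beta(a,\sigma^{-1}a)=a[\sigma]$.
\end{proof}

An element $\sigma\in\pi$ is \emph{hyperbolic} if it fixes no vertex of $T$. It then translates an oriented axis $L_\sigma$. The axis corresponds to a $\sigma$-invariant proper line in $\widetilde M$, so there is an intersection number $\alpha\cdot L_\sigma$ for $\alpha\in\pi_2M$. For an edge this is $\pm1$ if the edge lies on $L_\sigma$, and zero otherwise. Define
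\[
\ell(\alpha[\sigma])=(\alpha\cdot L_\sigma)\,\langle\sigma\rangle
\]
for $\sigma$ hyperbolic, and $\ell(\alpha[\sigma])=0$ otherwise. This is a homomorphism from $Wh_1^+(\pi;\pi_2M)$ onto the free abelian group on the hyperbolic conjugacy classes $\langle\sigma\rangle$. Let $\ell'$ be $\ell$ followed by the identification of each $\langle\sigma\rangle$ with $\langle\sigma^{-1}\rangle$.

\begin{prop}\label{prop: axis}
$\ell'$ vanishes on $B(M)$.
\end{prop}

\begin{proof}
Write $n=n_{ab}$. A pair $\{\sigma,\sigma^{-1}\}$ of hyperbolic elements contributes to $\ell'\beta(a,b)$ with coefficient
\[
d=\bigl(n(\sigma a)-n(\sigma^{-1}a)\bigr)\,b\cdot L_\sigma+\bigl(n(\sigma b)-n(\sigma^{-1}b)\bigr)\,a\cdot L_\sigma.
\]
We show that $d=0$. This is clear if neither edge lies on $L_\sigma$. Suppose that $b$ does and $a$ does not. The chain $n$ is supported on the smallest segment containing $a$ and $b$. No other edge of this segment has its midpoint as far from $L_\sigma$ as $a$ does. So $n(\sigma^{\pm1}a)=0$ and $d=0$. The same argument applies with $a$ and $b$ exchanged.

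Suppose both lie on $L_\sigma$. Number the edges $e_j$ of the axis consecutively and orient them along it, so that $\sigma e_j=e_{j+m}$ with $m>0$. Inverting $\sigma$ if necessary, we have $a=\pm e_0$ and $b=\pm e_k$ with $k\ge0$. Then
\[
d=\pm\bigl(n(e_m)-n(e_{k-m})\bigr).
\]
Both terms are $1$ if $m<k$, and both are $0$ if $m>k$. If $m=k$ then $b=\sigma a$. In that case both terms are $1$ if $a=e_0$, and both are $0$ if $a=-e_0$.
\end{proof}

For example, $B(S^1\times S^2)$ is generated by the elements $\alpha[t^k]+\alpha[t^{-k}]$, where $t$ generates $\pi_1$. In Igusa's manifold $(S^1\times S^2)\#M'$, no nonzero multiple of $\alpha[t]$ lies in $B(M)$.

\section{Constructing the lens-shaped models}\label{sec: lens}

Let $M_0=\coprod M_v$. Attach 1-handles $H_e$ to the top of $M_0\times I$ to obtain a cobordism $W$ from $M_0$ to $M$, with $H_e\cap M=S_e\times[-1,1]$. In each collar choose an arc $c_e=\{z_e\}\times[-2,2]$, running from a point $p_e$ to a point $q_e$. We also regard $p_e,q_e$ as points of $M_0$, lying beside the feet of $H_e$.

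Surgery on $M_0$ along all the 0-spheres $\{p_e,q_e\}$ gives a copy $\widehat M$ of $M$. Attach the handles $H_e$ to $\widehat M\times I$. The new level surface $Y$ is $M$ with a tube joining each $p_e$ to $q_e$. Close up $c_e$ by an arc across this tube, and attach a 2-handle along the resulting circle with any framing. This 2-handle cancels $H_e$, so we obtain a product cobordism $Z$. The surgery on the circle also undoes the tube, so the top of $Z$ is $M$. We use this to identify the homotopy groups of $Z$ and $M$.

Let $M^*\subset Y$ be $M$ with all the points $p_e,q_e$ deleted. If $x$ is one of these points, let $\epsilon(x)$ be the oriented boundary of a small ball around it. In $Z$ the spheres $S_e\times\{\pm3\}$ represent $S_e\in\pi_2M$, whereas $S_e\times\{0\}$ bounds the cocore of $H_e$. Taking the boundaries of the two punctured half-collars gives
\begin{equation}\label{eq: small spheres}
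\epsilon(p_e)=-S_e,\qquad\epsilon(q_e)=S_e\qquad\text{in }\pi_2Z.
\end{equation}
Here and below the simply connected collars serve as base points.

Let $c^s$, $s\in I$, be a loop of framed embeddings of $\coprod c_e$ in $M$, fixed near the endpoints. Attaching the 2-handles along $c^s$ gives a bundle of cobordisms $Z_s$ over the circle. Let $g\in\cC(M)$ be its monodromy. The corresponding family of functions creates the cancelling pairs, moves the attaching circles, and cancels the pairs again. Its graphic consists of nested lenses in indices $1,2$ without handle slides, so its first obstruction vanishes. Let $\xi_e\in\pi_2M^*$, based near $p_e$, be the class swept out by $c_e^s$.

For a path $w$ starting near $p_e$ and a crossing $z$ of $w$ with $S_e$, write $w_z\in\pi$ for the part of $w$ up to $z$.

\begin{lem}\label{lem: lens}
The stable class of $g$ is represented by $\sum_e\lambda_e(\xi_e)$, where $\lambda_e:\pi_2M^*\to Wh_1^+(\pi;\pi_2M)$ is a homomorphism satisfying
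\[
\lambda_e(w\cdot\epsilon(x))=\sum_{z\in w\cap S_e}\sgn(z)\,(w\cdot\epsilon(x))[w_z].
\]
\end{lem}

Other conventions for the second obstruction change this by an overall sign or by the bar involution. Neither affects $B(M)$.

\begin{proof}
We recall the definition from \cite[Part I, Chapter VII]{HW}. It commutes with suspension up to sign \cite[Section 4]{I2}. Each lens contributes separately. (After two suspensions the attaching circles can be moved one at a time.)

The trajectories between the two critical points of the lens $e$ form the 1-manifold
\[
J=\{(s,u)\in I\times[-2,2]: c_e^s(u)\in S_e\},
\]
which consists of one arc and some circles. Using the core of the 2-handle, we may replace the trajectory at $(s,u)$ by the path $c_e^s|[-2,u]$. This defines a map $J\to\Omega M$. The arc goes to the component of $1$ and is discarded. The circles give an element of $H_1(\Omega M)=\pi_2M[\pi]$, and this is the $\pi_2$ part of the obstruction. The $\ZZ_2$ part records the framed bordism classes of the circles. It is zero here, since they are embedded plane curves with their normal framing. The result is a bordism invariant of $J$. So it depends only on $\xi_e$, and it is additive.

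To evaluate it on $w\cdot\epsilon(x)$ we may therefore use any family of maps. Extend a finger along $w$, sweep its tip over $\epsilon(x)$, and retract it. Each crossing $z$ gives one circle of $J$, made of an outgoing and a returning point. The path to the outgoing point is constantly $w_z$. The path to the returning point sweeps out $w\cdot\epsilon(x)$. The orientation of the circle is given by $\sgn(z)$. This is the stated formula.
\end{proof}

\begin{thm}\label{thm: realize}
Each $\beta(a,b)$ represents the stable class of a smooth pseudoisotopy of $M$.
\end{thm}

\begin{proof}
Let $a$ cover $S_e$ and $b$ cover $S_f$. Choose an embedded arc $w$ from $p_e$ to $q_f$, with interior disjoint from all the arcs $c$, which lifts to a path from the collar of $a$ to the collar of $b$. This lift starts on the tail side of $a$ and ends on the head side of $b$. So its crossing numbers with the lifted spheres are given by $n_{ab}$. Let $D$ be a thin ball around $w$, and identify it with a round ball in $\RR^3$.

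Choose distinct points $p(s,t),q(s,t)$ in the interior of $D$, for $(s,t)\in I^2$, which equal $p_e,q_f$ near $\partial I^2$ and for which
\[
p-q:I^2/\partial I^2\to\RR^3\setminus0
\]
has degree $\pm1$. By isotopy extension there are diffeomorphisms $\psi_{s,t}$ of $M$, supported in $D$, which carry $(p_e,q_f)$ to $(p(s,t),q(s,t))$. We take them to be translations near these two points, and the identity when $t=0$ or $s\in\{0,1\}$. Then $c^s=\psi_{s,1}^{-1}(c)$ is a loop of framed embeddings, fixed near the endpoints.

The initial part of $c_e$ sweeps out a class in $\pi_2(D\setminus\{p_e,q_f\})$. Its coefficient on $\epsilon(q_f)$ is the degree of $(s,u)\mapsto c^s_e(u)-q_f$. The nowhere zero map
\[
(s,t,u)\mapsto\psi_{s,t}(c_e(u))-q(s,t)
\]
shows that this is the degree of $p-q$, up to a universal sign. The same computation gives the coefficient on $\epsilon(p_e)$ for the final part of $c_f$, with two changes of sign. First, $q-p$ has the opposite degree to $p-q$. Second, $c_f$ runs toward its endpoint whereas $c_e$ runs away from its own. So the two coefficients agree, and we choose the degree to make them $1$. Thus, for some integers $i,j$,
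\[
\xi_e=w\cdot\epsilon(q_f)+i\,\epsilon(p_e),\qquad
\xi_f=c_fw^{-1}\cdot\epsilon(p_e)+j\,c_f\cdot\epsilon(q_f).
\]
If $e=f$ these two classes are added. The other arcs do not move.

Now apply Lemma \ref{lem: lens} and \eqref{eq: small spheres}. The terms with $i$ and $j$, and the crossing on $c_f$, contribute only to the coefficient of $[1]$. The term $w\cdot\epsilon(q_f)$ gives $\sum n_{ab}(\sigma a)\,b[\sigma]$. The lift of $w^{-1}$ starts at $b$ and crosses $\sigma b$ with multiplicity $-n_{ab}(\sigma b)$, and the sphere at its end represents $-a$. So the remaining term gives $\sum n_{ab}(\sigma b)\,a[\sigma]$.
\end{proof}

\section{Postnikov invariant}

The group $P(K)$ is defined for every finite complex $K$ by thickening, and it is a homotopy functor \cite[Section 1]{H}. For $n=2,3$ let $Wh_n(G)$ be the cokernel of the assembly map into $K_n(\ZZ G)$.

\begin{thm}[\cite{HW,I1}]\label{thm: sequence}
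For connected $K$ there is a natural exact sequence
\[
Wh_3(\pi_1K)\xrightarrow{\chi}Wh_1^+(\pi_1K;\ZZ_2\oplus\pi_2K)\to P(K)\to Wh_2(\pi_1K)\to0.
\]
\end{thm}

The map $\chi$ involves the first Postnikov invariant of $K$. We only need to know that it comes from the free factors of $\pi$. By Waldhausen's theorem on free products \cite{Wd},
\begin{equation}\label{eq: Waldhausen}
\bigoplus_vWh_n(G_v)\cong Wh_n(\pi).
\end{equation}
The Farrell--Jones conjectures in $K$- and $L$-theory hold for 3-manifold groups \cite{BFL}, so the terms with $G_v$ torsion-free vanish. In particular $P(M)=Wh_1^+(\pi;\ZZ_2\oplus\pi_2M)$ when $\pi$ is torsion-free.

Call $K$ \emph{marked} if $\pi_1K=\pi$ and we are given maps $K_v\to K$ of connected finite complexes inducing the inclusions $G_v\subset\pi$. We mark $M$ by the $M_v^\circ$. In the sums below, each group stands for its image.

\begin{lem}\label{lem: quotient}
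For marked $K$ there is a natural isomorphism
\[
\frac{Wh_1^+(\pi;\ZZ_2\oplus\pi_2K)}{\sum_vWh_1^+(G_v;\ZZ_2\oplus\pi_2K_v)}\ \cong\ \frac{P(K)}{\sum_vP(K_v)}.
\]
\end{lem}

\begin{proof}
The map is onto by \eqref{eq: Waldhausen} for $n=2$. Suppose $x$ maps to $\sum y_v$ with $y_v\in P(K_v)$. By the same isomorphism, every $y_v$ has zero first obstruction, so it comes from some $x_v$. Then $x-\sum x_v$ lies in the image of $\chi$. By \eqref{eq: Waldhausen} for $n=3$ and naturality, it comes from the $K_v$.
\end{proof}

\begin{defn}
Let $R(K)$ be the quotient of $Wh_1^+(\pi;\pi_2K)$ by the norms and the images of the $Wh_1^+(G_v;\pi_2K_v)$. Let $\rho_K:P(K)\to R(K)$ be the map given by Lemma \ref{lem: quotient} and dropping the $\ZZ_2$ summand. By Lemma \ref{lem: B contains}, $\rho_M$ induces a surjection
\[
\rho:P(M)\to Wh_1^+(\pi;\pi_2M)/B(M).
\]
\end{defn}

Since $G_v$ contains no hyperbolic elements, Lemma \ref{lem: quotient} also defines $\ell$ on $P(M)$.

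\section{Involution and suspension}

Pseudoisotopies of a manifold $N$ with boundary are taken to fix $\partial N\times I$. We use three standard facts.

\begin{enumerate}
\item[(a)] If $N$ is compact and smooth of dimension at least 11, then $\pi_0\cC(N)\cong\pi_0\cC^{Top}(N)\cong P(N)$ \cite{HW,I1,BLR}.
\item[(b)] If $Q$ is closed and smooth with Euler characteristic $e(Q)$, then the projection $P(N\times Q)\to P(N)$ sends $[g\times id_Q]$ to $e(Q)[g]$ \cite[Appendix I]{H}. The topological case follows from the smooth one by suspension and (a).
\item[(c)] Let $N$ be a spin 11-manifold. Turning a pseudoisotopy upside down gives an involution $\varepsilon$ of $P(N)$, natural for codimension zero embeddings. On $Wh_1^+(\pi_1N;\ZZ_2\oplus\pi_2N)$ it is $x\mapsto\overline x$ \cite[Part II, Section 4]{HW}. The top of the suspension of $g$, regarded as a pseudoisotopy of $N$, has class $[g]+\varepsilon[g]$. See also \cite[Section 4]{I2}.
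\end{enumerate}

To apply these to $M$, let $F=\mathbb HP^2\#(S^3\times S^5)$. This 8-manifold is 2-connected, and its Euler characteristic and signature are both $1$. So $P(M\times F)=P(M)$ and $[g\times id_F]=[g]$. We give $P(M)$ the involution of $M\times F$. For a 2-complex $K$ we use a parallelizable 11-dimensional thickening. The elements $y+\varepsilon y$ are again called norms.

For a marked 2-complex $K$, and for $K=M$, the map $\rho_K$ vanishes on norms. This is because $P(K)$ is generated by $Wh_1^+$ and the $P(K_v)$.

\begin{lem}\label{lem: top}
Let $N$ be $M$ or a compact spin 11-manifold. If $\phi$ is the top of a topological pseudoisotopy $\Phi$ of $N\times I$, then $[\phi]=[\Phi]+\varepsilon[\Phi]$ in $P(N)$.
\end{lem}

\begin{proof}
In dimension 11, $\Phi$ is isotopic to a suspension by (a), and (c) applies. For $M$, first multiply by $F$.
\end{proof}

We need to extend this to the s-cobordisms given by Wall realization \cite{Wl}. Let $x\in L_6^s(\pi)$ act on the identity of $(M\times I)\times I$, rel boundary. The result is an s-cobordism $V_x$ whose boundary is identified with that of $(M\times I)\times I$.

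\begin{prop}\label{prop: Wall}
Suppose that $V_x\to(M\times I)\times I$ is a homeomorphism which is the identity on the bottom and sides, and is $\phi$ on the top. Then $\rho[\phi]=0$.
\end{prop}

\begin{proof}
Let $N$ be a spin 11-manifold with fundamental group $\pi$. The action of $x\in L_{14}^s(\pi)$ on $(N\times I)\times I$ gives an s-cobordism. Trivialize it rel the bottom and sides. The top of the trivialization is a homeomorphism of $N\times I$, well defined up to pseudoisotopy. By Lemma \ref{lem: top} it gives an element $\kappa_N$ of $P(N)$ modulo norms. This is natural for orientation-preserving codimension zero embeddings inducing the identity of $\pi$, since the realization can be done inside the smaller manifold.

Since $F$ is simply connected of signature 1, the surgery product formula \cite[Section 8]{R1} gives $[\phi]=\kappa_{M\times F}$ modulo norms. Let $K$ be the wedge of finite presentation 2-complexes $K_v$ of the $G_v$ and some circles, with $\pi_1K=\pi$. There is a map of marked complexes $K\to M$, and it is realized by an embedding of the thickening of $K$ in $M\times F$. So it suffices to show that $\rho_K(\kappa_K)=0$.

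Let $K_v'$ be $K_v$ with one 2-sphere wedged on for each 2-cell, and form $K'$ accordingly. Let $i_0:K\to K'$ be the inclusion. Let $i_1$ be the map which pinches the corresponding sphere off each 2-cell. Both are realized by embeddings of thickenings, and both induce the identity of $\pi$. So both send $\kappa_K$ to $\kappa_{K'}$. We finish by showing that
\begin{equation}\label{eq: difference}
i_{1*}-i_{0*}:R(K)\to R(K')
\end{equation}
is injective.

Let $\Lambda_v$ be the abelian group generated by the $[\sigma]$ with $\sigma\in\pi\setminus G_v$, subject to $[\sigma^{-1}]=-[\sigma]$. The group $G_v$ acts on it by conjugation. Since $\pi_2K=\bigoplus\ZZ\pi\otimes_{G_v}\pi_2K_v$, we have
\[
R(K)=\bigoplus_v\pi_2K_v\otimes_{G_v}\Lambda_v,
\]
and likewise for $K'$. Now $\pi_2K'_v=\pi_2K_v\oplus C_2(\widetilde K_v)$, and $i_{1*}-i_{0*}$ is the inclusion of the cellular 2-cycles into the second summand. By dimension shifting, the kernel of \eqref{eq: difference} is $\bigoplus H_3(G_v;\Lambda_v)$.

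No nontrivial element of the free factor $G_v$ commutes with an element outside $G_v$. So the stabilizer of a pair $\{\sigma,\sigma^{-1}\}$ is either trivial, or has order two and exchanges $\sigma\ne\sigma^{-1}$. Thus $\Lambda_v$ is a sum of modules induced from the trivial group or from the sign module $\ZZ^-$ of $\ZZ_2$. Since $H_3(\ZZ_2;\ZZ^-)=0$, Shapiro's lemma gives $H_3(G_v;\Lambda_v)=0$.
\end{proof}

\section{Loops of arcs}

We return to the cobordism $W$ of Section \ref{sec: lens}. Let $A\subset W$ be the union of the cores of the $H_e$, extended vertically down to $M_0\times0$. Then
\[
W\simeq M_0\cup A\simeq\bigvee M_v\vee\bigvee S^1.
\]
So $\pi_1W=\pi$ and $\pi_2W=0$. Let $\nu=A\times D^3$ be a tubular neighborhood. The closure of its complement is $M\times I$, where we take $M\times0$ to be the boundary component $M$ of $W$. The other end is the union of the punctured $M_v$ and the tubes $A\times S^2$.

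Let $\cH$ be the group of homeomorphisms of $W$ which fix $\partial W$ and act on $\nu$ by a smooth map $A\to SO(3)$. Restriction gives a homomorphism $r:\cH\to\cC^{Top}(M)$. We shrink $\nu$ when convenient. This does not change isotopy classes of restrictions.

\begin{lem}\label{lem: loops}
If $k\in\cH$ is a diffeomorphism which is smoothly isotopic to the identity rel $\partial W$, then $[r(k)]$ is represented by an element of $B(M)$.
\end{lem}

\begin{proof}
The isotopy restricts to a loop of embeddings of $A$. By isotopy extension and uniqueness of tubular neighborhoods, the class of this loop determines $k$ up to isotopy in $\cH$, compatibly with products. So we only need to treat a set of generating loops.

We recall Dax's generators \cite{D}. Since $\pi_2W=0$, a loop of embeddings bounds a disc of maps $A\to W$. In general position all these maps are embeddings, except for finitely many immersions with one double point. So the loop is a product of meridians around such immersions. Each meridian is a \emph{spinning}: one strand travels along an arc $w$, sweeps over a linking sphere of another strand, and returns. Up to inversion it depends only on the homotopy class of $w$ as a path between two distinct points of $A$.

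Add a collar $M\times[0,2]$ to $W$. Move the arc through $H_e$ to the arch which rises vertically over $p_e$ to level 1 of the collar, follows $c_e$, and descends over $q_e$. Sliding the ends of $w$ along $A$, we may assume that it lies in a level of the collar and joins the leg over some $p_e$ to the leg over some $q_f$. It is then one of the arcs used in Theorem \ref{thm: realize}. Replace the two legs in $M\times[0,1]$ by the graphs of $p(s,\cdot)$ and $q(s,\cdot)$. Since $p-q$ has degree $\pm1$, this loop contracts with exactly one double point. So it is the spinning along $w$.

The loop of diffeomorphisms $(x,t)\mapsto(\psi_{s,\min(t,1)}^{-1}(x),t)$ of the collar makes the legs vertical and replaces the tops of the arches by $c^s$. Remove a neighborhood of $M_0$ and of these new arches. What remains is $Z_s$, the cores of its 2-handles being the vertical discs $c_e^s\times[0,1]$. So the spinning is a loop of framed arcs whose complements form the bundle $Z_s$. The corresponding $r(k)$ is therefore the pseudoisotopy of Theorem \ref{thm: realize}, turned upside down and possibly inverted. Its class is represented by an element of $\overline{B(M)}=B(M)$.
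\end{proof}

Let $P_f\subset P(M)$ be the sum of the images of the $P(M_v^\circ)$ with $G_v$ finite. Then $\rho(P_f)=0$. If $\pi$ is torsion-free these $M_v^\circ$ are simply connected, so $P_f=0$. Write $S_\partial(X)$ for the simple topological structure set of a manifold $X$ rel boundary.

\begin{lem}\label{lem: surgery}
Suppose $\pi$ is infinite and $g\in\cC^{Top}(M)$. Then there is an $h\in\cH$ with $[r(h)]-[g]\in P_f$, together with a homotopy rel $\partial W$ from the identity to $h$ whose class in $S_\partial(W\times I)$ is $x\cdot id$ for some $x\in L_6^s(\pi)$. If $\pi$ is torsion-free we may take $x=0$.
\end{lem}

\begin{proof}
\emph{Step 1: extension to $W$.} The top of $g$ is homotopic to the identity of $M$. It is therefore isotopic to a product of twists about embedded spheres \cite{Mc}, \cite[Section 2]{HWl}; see \cite{Survey} for a recent account. In a punctured 3-sphere the product of all boundary twists is trivial. So, by surgery along innermost discs, the twists about the $S_e$ suffice. These extend over $\nu$. After an isotopy we have $g=r(h)$ with $h\in\cH$.

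\emph{Step 2: the homotopy class of $h$.} Since $h$ fixes the deformation retract $M_0\cup A$, it is homotopic to the identity rel $M_0\cup A$. The track of a point of $M\subset\partial W$ under this homotopy is central in $\pi$. If the center is nontrivial, then $M$ is $S^1\times S^2$ or an aspherical Seifert manifold \cite{CJ,Ga}, and every central element is the orbit class of a circle action. Inserting this loop of diffeomorphisms in a collar of $M$ makes the track trivial, and does not change the component of $r(h)$. Then $h$ is homotopic to the identity on the 1-skeleton of $(W,\partial W)$. Since $\pi_2W=0$, the same is true on the 2-skeleton.

The remaining obstructions lie in $H^i(W,\partial W;\pi_iW)\cong H_{4-i}(W;\pi_iW)$ for $i=3,4$. The universal cover of $W$ is homotopy equivalent to a wedge of 3-spheres, one for each lift of an $M_v$ with finite group. So for these $i$,
\[
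\pi_iW=\bigoplus_{G_v\text{ finite}}\ZZ\pi\otimes_{G_v}\pi_iM_v.
\]
For finite $G_v$ let $U_v$ be a collar of $M_v\times0$, and put $U=\coprod U_v$. By duality and Shapiro's lemma,
\[
\bigoplus H^i(U_v,\partial U_v;\pi_iU_v)\to H^i(W,\partial W;\pi_iW)
\]
is onto for $i=3,4$. We can therefore realize both obstructions by changing the identity on 3-cells and 4-cells inside $U$. Thus $h$ is homotopic rel $\partial W$ to a map $f$ which is the identity outside $U$ and restricts to maps $f_v:U_v\to U_v$. Each $f_v$ fixes the boundary and the relative 2-skeleton. It is a simple homotopy equivalence, since $U_v$ collapses to $M_v\times0$.

\emph{Step 3: removing $f$.} We use the natural algebraic surgery sequence
\[
H_n(K;\LL_\bullet)\to L_n^s(\pi_1K)\to\cS_n(K)\to H_{n-1}(K;\LL_\bullet)\to L_{n-1}^s(\pi_1K)
\]
of \cite{R2}, with $\LL_\bullet$ 1-connective. For an $m$-manifold $X$ there is a map $s:S_\partial(X)\to\cS_{m+1}(X)$. It is natural for extension by the identity and additive for disjoint supports. It is bijective if $m\ge5$, and also if $m=4$ and $\pi_1X$ is finite \cite[Chapter 11]{FQ}.

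Since $f$ is homotopic to a homeomorphism, the sum of the $s(f_v)$ is zero in $\cS_5(W)$. The retraction $W\to M_v$ is null-homotopic on the other summands, so each $s(f_v)$ is zero. Thus each $f_v$ is homotopic rel boundary to a homeomorphism. After composing $h$ with a homeomorphism supported in $U$, we have a homotopy rel $\partial W$ from the identity to $h$. It defines an element $\theta\in S_\partial(W\times I)=\cS_6(W)$.

\emph{Step 4: the normal invariant.} The image of $\theta$ lies in the kernel of $H_5(W;\LL_\bullet)\to L_5^s(\pi)$. Since $L_5(1)=0$, the retractions show that this kernel is the direct sum of the corresponding kernels for the wedge summands of $W$. For the circles and the aspherical $M_v$ these vanish, by the Farrell--Jones conjecture. (In degrees 5 and 6 the connective and periodic theories agree on 3-complexes.) So, modulo the image of $L_6^s(\pi)$, $\theta$ is a sum of elements of the groups $S_\partial(U_v\times I)$.

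By the 5-dimensional s-cobordism theorem for finite groups \cite[7.1A]{FQ}, each such element is a homotopy from the identity to a homeomorphism of $U_v$. Composing homeomorphisms and their homotopies adds the structures. So after a second correction supported in $U$ we have $\theta=x\cdot id$. If $\pi$ is torsion-free, then $B\pi$ is a retract of $W$ of dimension at most 3. So $H_6(W;\LL_\bullet)\to L_6^s(\pi)$ is onto, and we may take $x=0$.

\emph{Step 5: returning to $\cH$.} Let $u$ be the product of the two corrections. It sends each arc of $A\cap U$ to an arc homotopic to it rel endpoints. By the smoothing of 1-handles \cite[Section 8.1]{FQ}, an isotopy rel $\partial U$ makes $u$ smooth near these arcs. Homotopic smooth arcs in a 4-manifold are isotopic, so a further isotopy puts $u$ in $\cH$. These isotopies do not change $\theta$. The pseudoisotopy $r(u)$ is supported in the $M_v^\circ\times I$ with $G_v$ finite, so $[r(u)]\in P_f$.
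\end{proof}

\begin{thm}\label{thm: upper}
For every $g\in\cC^{Top}(M)$ we have $\rho[g]=0$. If $\pi$ is torsion-free, then $[g]\in N(\pi)\oplus B(M)$.
\end{thm}

\begin{proof}
If $\pi$ is finite then $\pi_2M=0$, and if $\pi$ is trivial then $P(M)=0$. So assume $\pi$ is infinite, and take $h$ and $x$ from Lemma \ref{lem: surgery}. The action of $x$ can be performed away from $\nu\times I$. So the equality of structures gives a homeomorphism
\[
\Psi:V_x\cup(\nu\times I)\to W\times I
\]
which is the identity on the bottom and sides, and is $h^{-1}$ on the top.

The restriction of $\Psi$ to $\nu\times I$ consists of handles of index 2 in a 5-manifold, which we may take to be smooth near the boundary of $W\times I$. Since $\pi_2(TOP/O)=0$, handle straightening \cite{KS} makes this restriction smooth by an isotopy rel boundary. The arcs $A$ have codimension 3, so concordance implies isotopy \cite{Hu}. Together with uniqueness of tubular neighborhoods, this gives a smooth ambient isotopy $\Gamma_t$ of $W\times I$, fixed on the bottom and sides, such that $\Gamma_1\Psi$ is the identity on $\nu\times I$.

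Let $k$ be the top of $\Gamma_1$. It is smoothly isotopic to the identity and agrees with $h$ on $\nu$. So Lemma \ref{lem: loops} applies to $k$. Also, $\Gamma_1\Psi$ restricts to a homeomorphism $V_x\to(M\times I)\times I$ which is the identity on the bottom and sides, with top $\phi=r(kh^{-1})$. Hence
\[
[g]\equiv[r(h)]=[r(k)]-[\phi]\pmod{P_f}.
\]
By Lemma \ref{lem: loops} and Proposition \ref{prop: Wall}, $\rho[g]=0$.

If $\pi$ is torsion-free, then $P_f=0$ and $x=0$. So $\phi$ is the top of a pseudoisotopy, and $[\phi]$ is a norm by Lemma \ref{lem: top}. All norms lie in $N(\pi)\oplus B(M)$ by Lemma \ref{lem: B contains}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
Theorem \ref{thm: realize} shows that (1) implies (2), and (2) clearly implies (3). Since $\rho(y+x)$ is the class of $x$ modulo $B(M)$, Theorem \ref{thm: upper} shows that (3) implies (1). It also gives the last assertion.
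\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
By Theorems \ref{thm: realize} and \ref{thm: upper}, it remains to realize $N(\pi)$. Galvin and Nonino \cite[Theorem 1.2]{GN} show that every second obstruction of a 4-manifold with good fundamental group is realized by a topological pseudoisotopy. Their invariant is defined by suspension, so it is the stable class. Apply this to $S^1\times D^3$ and the element $[t]\in Wh_1^+(\ZZ;\ZZ_2)$. Embed $S^1\times D^3$ in $M\times I$ along $\sigma$ and extend by the identity. By Lemma \ref{lem: top}, the top of the resulting pseudoisotopy has class $[\sigma]+[\sigma^{-1}]$.
\end{proof}

\section{Product with a circle}

\begin{proof}[Proof of Theorem \ref{thm B}]
(1) If $\pi_2M\ne0$ then $\pi$ has a hyperbolic element. Its positive powers have distinct translation lengths, so the target of $\ell'$ has infinite rank. By Proposition \ref{prop: axis} and Theorem \ref{thm A}, $\ell'\rho$ maps the cokernel onto this group.

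(2) and (3). Suppose first that $M$ is irreducible or is $\RR P^3\#\RR P^3$. The group $Wh_2(\pi)$ is finite, by \eqref{eq: Waldhausen} and the finiteness of $K_2(\ZZ G)$ for finite $G$ \cite{Ku}. So each $[g]$ has a nonzero multiple which comes from $Wh_1^+(\pi;\pi_2M)$, and hence from $B(M)$. If $M$ is irreducible then $B(M)=0$. For $\RR P^3\#\RR P^3$, the group $\pi$ is infinite dihedral and $\pi_2M=\ZZ$, with the reflections acting by $-1$. Each of the two classes of reflections contributes $\ZZ_2$ to $Wh_1^+(\pi;\pi_2M)$. Each class of nontrivial translations contributes $\ZZ$, and $\ell'$ is injective on the sum of these. So $B(M)\subset\ker\ell'$ is finite. In both cases every $[g]$ has finite order.

In all other cases there is a hyperbolic $\sigma$ whose nonzero powers are pairwise nonconjugate. If $M$ has a nonseparating sphere, take a loop which crosses it once. Otherwise $\pi=G_1*\dots*G_n$ with $n\ge2$ nontrivial vertex groups. If $n\ge3$, take $\sigma=\sigma_1\sigma_2\sigma_3$ with $1\ne\sigma_i\in G_i$. If $n=2$, one summand is not $\RR P^3$. Its group is then not of exponent two, since $\ZZ_2\times\ZZ_2$ does not act freely on $S^3$. So we can take $\sigma=\sigma_1\sigma_2$ with $\sigma_1^2\ne1$. In the last two cases the claim follows from the conjugacy criterion for cyclically reduced words.

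Let $a$ be an edge on $L_\sigma$. By \cite[Theorem C]{S}, for each $j\ge1$ there is a smooth pseudoisotopy of the 4-manifold $M\times I$ with stable class $a[\sigma^j]$. Let $\phi_j$ be its top. By Lemma \ref{lem: top},
\[
\ell[\phi_j]=\ell\bigl(a[\sigma^j]+a[\sigma^{-j}]\bigr)=\pm\bigl(\langle\sigma^j\rangle-\langle\sigma^{-j}\rangle\bigr).
\]
So the $[\phi_j]$ are linearly independent in $P(M)$. This completes the proof of (2).

The $\phi_j$ fix the boundary of $M\times I$ and commute up to isotopy. They induce diffeomorphisms of $M\times S^1$ which are pseudoisotopic to the identity. If $e(Q)\ne0$, the product formula (b) shows that the $\phi_j\times id_Q$ are independent in $\pi_0\Homeo(M\times Q\times I\ \mathrm{rel}\ \partial)$. This group injects into $\pi_0\Homeo(M\times Q\times S^1)$ by Igusa's ``closing the clam'' lemma \cite[Lemma 5.1]{I2}, whose proof also works for homeomorphisms, as observed in \cite{LXZ}. This proves (3).
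\end{proof}

\end{document}
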